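\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\pt}{\partial_\tau}
\newcommand{\ii}{\mathrm{i}}

\title{Sharp step-ratio limits for variable-step BDF methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the variable-step BDF3 method is stable on the grids with step ratios at most $R$ if and only if $R<3.4405\ldots$. The previous sufficient bound was $2.553$. We also determine the exact limits for BDF4, BDF5 and BDF6, both for this notion of stability and for classical zero-stability. Finally, for smooth problems BDF3 converges with no ratio restriction: its worst-case error is of the exact order $\min\{\tau^2,\sqrt R\,\tau^3\}$, where $\tau$ is the largest step.
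\end{abstract}

\section{Introduction}

Consider the initial value problem $v'=f(t,v)$ on a grid $0=t_0<\dots<t_N=T$. Write
\[
\tau_n=t_n-t_{n-1},\quad \tau=\max_n\tau_n,\quad r_n=\frac{\tau_n}{\tau_{n-1}},\quad p_n=\frac1{r_n},\quad \pt v^n=\frac{v^n-v^{n-1}}{\tau_n}.
\]
Let $D_kv^n$ be the derivative at $t_n$ of the polynomial interpolating $v^{n-k},\dots,v^n$. The BDF-$k$ scheme is $D_kv^n=f(t_n,v^n)$ for $n\ge k$. If $\bar v^n$ solves it with a defect $\varepsilon^n$, then $\tilde v^n=\bar v^n-v^n$ satisfies
\begin{equation}\label{pert}
D_k\tilde v^n=f(t_n,\bar v^n)-f(t_n,v^n)+\varepsilon^n\quad\text{for }k\le n\le N.
\end{equation}

Most earlier work concerns zero-stability. For BDF2 the limiting ratio is $1+\sqrt2$ \cite{Gr}. For BDF3, geometric grids exclude ratios above $(1+\sqrt5)/2$ \cite{Gr}. The sufficient bounds $1.476$ and $1.501$ were found in \cite{CGG,GZ}, and Butcher and Heard \cite{BH} obtained the golden ratio itself. For higher orders there are sufficient conditions \cite{Gr,CGG}, results for finite sets of ratios \cite{CGP}, and results for smooth grids \cite{SFF}. We are not aware of a sharp limit for any $k\ge4$.

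Li and Liao \cite{LL} introduced the first of the following two notions.

\begin{definition}[\textbf{Stability}]\label{def}
Let $R\ge1$. The BDF-$k$ method is \emph{stable for $R$} if, for every $f$ with a Lipschitz constant $L_f$ in $v$, there are $\tau_0>0$ and $C$ such that
\[
\max_{k\le n\le N}|\tilde v^n|\le C\Big(\sum_{i=0}^{k-1}|\tilde v^i|+\tau\sum_{i=1}^{k-1}|\pt\tilde v^i|+\max_{k\le i\le N}|\varepsilon^i|\Big)
\]
on all grids with $\tau\le\tau_0$ and $r_n\le R$. It is \emph{zero-stable for $R$} if the solutions of $D_kv^n=0$ satisfy $|v^n|\le C\max_{i<k}|v^i|$ on all grids with $r_n\le R$.
\end{definition}

They proved that BDF2 is stable on all grids and that BDF3 is stable for ratios below $2.553$. They also noted that a joint spectral radius argument keeps the kernels defined below bounded up to $2.705$. They left the case $k\ge4$ open, and they reported unexplained third-order convergence of BDF3 on random grids with very large ratios. Our contribution has three parts.
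\begin{itemize}
\item Theorem \ref{thm:stab}: for $3\le k\le6$, BDF-$k$ is stable for $R$ if and only if $R<R_k$. Here $R_3\approx3.44058$ is the positive root of $R^4-2R^3-4R^2-3R-1=0$, and
\[R_4\approx1.5439,\qquad R_5\approx1.2001,\qquad R_6\approx1.0632.\]
\item Theorem \ref{thm:zero}: for $4\le k\le6$, BDF-$k$ is zero-stable for $R$ if and only if $R\le Z_k$, where
\[Z_4\approx1.2807,\qquad Z_5\approx1.1271,\qquad Z_6\approx1.0443.\]
\item Theorem \ref{thm:conv}: for smooth $f$, the BDF3 error is $O(\min\{\tau^2,\sqrt R\,\tau^3\})$ on every grid with $r_n\le R$, and this bound is attained.
\end{itemize}
No lower bound on the ratios is assumed. The number $R_3$ already occurs in \cite{LL}, as the range in which each single companion matrix has spectral radius below one. The difficulty is to control products of such matrices.

As in \cite{LZ,LL}, we use the discrete orthogonal convolution (DOC) kernels. For $n\ge j\ge k$, the kernel $\vartheta^{(k,n)}_{n-j}$ is the value of $\pt v^n$ when the starting values vanish, $D_kv^j=1$, and $D_kv^i=0$ for $i\ne j$. By superposition, every sequence satisfies
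\begin{equation}\label{doc}
\pt v^n=\pt\mathring v^n+\sum_{j=k}^n\vartheta^{(k,n)}_{n-j}D_kv^j,
\end{equation}
where $\mathring v$ solves $D_k\mathring v^n=0$ with the starting values of $v$.

Section 2 proves that these kernels decay, and Section 3 deduces the stability theorems. Section 4 treats BDF3 on arbitrary grids. For $k\ge4$ the proof uses finitely many strict numerical inequalities, which are tabulated in the Appendix. The letters $C$ and $c$ denote positive constants independent of the grid.

\section{Decay of DOC kernels}

\subsection{A backward recursion}

Put $w_n=\pt v^n$ and $m=k-1$. At the level $n$ define
\[
\psi_j=\frac{t_n-t_{n-j}}{\tau_n}=1+p_n+p_np_{n-1}+\dots+p_n\cdots p_{n-j+2},\qquad
\pi_j=\prod_{l=2}^j\Big(1-\frac1{\psi_l}\Big),
\]
with $\psi_1=\pi_1=1$. With $D_0=0$, Newton's formula gives the modified divided differences
\[
\phi_j^n:=D_jv^n-D_{j-1}v^n=v[t_n,\dots,t_{n-j}]\prod_{i=1}^{j-1}(t_n-t_{n-i}),\qquad \phi_1^n=w_n .
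\]
The recurrence for divided differences becomes
\begin{equation}\label{back}
\phi_j^{n-1}=\pi_j\big(\psi_j\phi_j^n-\psi_{j+1}\phi_{j+1}^n\big).
\end{equation}
On the geometric grid $r_n\equiv R=1/\rho$ we have $\psi_j=[j]:=1+\rho+\dots+\rho^{j-1}$ and $\pi_j=\pi_j^\circ:=\rho^{j-1}/[j]$. Hence $D_kv^n=F_k(R,\mathcal B)w_n$ on this grid, where $\mathcal Bw_n=w_{n-1}$ and
\begin{equation}\label{F}
F_k(R,z)=\sum_{j=1}^k\frac1{[j]}\prod_{i=0}^{j-2}(1-R^iz).
\end{equation}
For $k=4,5,6$, the numbers $R_k$ and $Z_k$ are the values of $R$, located in the Appendix, at which $F_k(R,\cdot)$ has a nonreal zero of modulus $1$ and of modulus $R$, respectively.

In this section $(\bar R,\sigma)$ is one of the pairs $(R_k,1)$, $3\le k\le 6$, or $(Z_k,Z_k)$, $4\le k\le6$. We assume that all $r_n\le\bar R$, and put
\[
\rho=1/\bar R,\qquad d_n=p_n-\rho\ge0,\qquad \hat d_n=\min\{1,d_n\}.
\]
Then $\psi_j\ge[j]$ and $\pi_j\ge\pi_j^\circ$. Our aim is the following estimate.

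\begin{lemma}\label{lem:decay}
There are $C$ and $c\in(0,\frac12)$, depending only on $k$, with the following property. If $j\ge k-1$ and $D_kv^i=0$ for $j<i\le n$, then
\[
|w_n|\le C\sigma^{j-n}\prod_{i=j+1}^n(1-c\,\hat d_i)\sum_{l=0}^{k-2}|w_{j-l}|.
\]
In particular, $|\vartheta^{(k,n)}_{n-j}|\le C\sigma^{j-n}\prod_{i=j+1}^n(1-c\,\hat d_i)$.
\end{lemma}

The second assertion follows from the first, because $\vartheta_0^{(k,j)}=(\sum_{l\le k}1/\psi_l)^{-1}\le1$.

\subsection{The BDF3 method}

Here $\rho=1/R_3\approx0.290649$. Set
\[
a=\rho+\frac{\rho^3}{1+\rho}\approx0.309673,\qquad b=1+\rho .
\]
The equation for $R_3$ is equivalent to $\rho+a+ab=1$. The zeros of $F_3(R_3,\cdot)$ then have product $1$ and sum $2-ab$, so they are nonreal and of modulus one. With $z_n=\phi_2^n=(w_n-w_{n-1})/(1+p_n)$, define
\begin{gather*}
Q(w,z)=aw^2-ab\,wz+bz^2\ \ge\ a(1-ab/4)w^2\ \ge\ 0.278\,w^2,\\
E_n=Q(w_n,z_n)+\omega(p_n)w_n^2,\qquad \omega(p)=\min\Big\{\frac{p-\rho}{20},\frac2{15}\Big\}.
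\end{gather*}

\begin{lemma}\label{lem:bdf3}
If $D_3v^n=0$, then $(1+d_n/20)E_n\le E_{n-1}$.
\end{lemma}

\begin{proof}
Write $p=p_n$, $q=p_{n-1}$, $d=d_n$, $(w,z)=(w_n,z_n)$ and $e=w+z=-\phi_3^n$. By \eqref{back},
\begin{equation}\label{b3}
w_{n-1}=w-(1+p)z,\qquad z_{n-1}=pz+\lambda e,\qquad \lambda=p+\frac{p^2q}{1+p}.
\end{equation}

\emph{The case $q=\rho$.} Then $\lambda=a+td$ with $t=1+\rho-\rho/((1+p)b)\in[1,b]$. Put $W=w-bz$ and $Z=\rho z+ae=z+aW$. One has $Q(W,Z)=Q(w,z)$ and
\[
(w_{n-1},z_{n-1})=(W,Z)+d\,(-z,\,z+te).
\]
Expanding $Q$ and dropping the nonnegative term of order $d^2$, we get
\[
Q(w_{n-1},z_{n-1})\ge Q(w,z)+d\big[t\,ab\,e^2+(tb^2-a^2)ez+(3+\rho^2+ab\rho)z^2\big].
\]
On the other hand, $(1+d/20)E_n\le Q(w,z)+\frac d{20}\big[Q(w,z)+\frac{17}{15}w^2\big]$. Subtract $\frac1{20}[Q+\frac{17}{15}w^2]$ from the first bracket. The difference is affine in $t$. At $t=1$ and $t=b$ it equals, to three decimals,
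\[
0.328e^2+1.734ez+3.044z^2\quad\text{and}\quad0.444e^2+2.218ez+3.044z^2 .
\]
Both forms are positive definite. Hence $(1+d/20)E_n\le Q(w_{n-1},z_{n-1})$.

\emph{The case $q>\rho$.} Fix $p$, $w_{n-1}$ and $z_{n-1}$. Then \eqref{b3} gives $z=(z_{n-1}-\lambda w_{n-1})/(p+(2+p)\lambda)$. So $(w,z)$ is a convex combination of its value at $q=\rho$ and its limit $w_{n-1}(1,-1)/(2+p)$ as $q\to\infty$. The weight of the limit is
\[
\mu=\frac{(2+p)p^2(q-\rho)}{(1+p)(p+(2+p)\lambda)}\le\frac{p(2+p)}{(1+p)(3+p)}(q-\rho).
\]
Since $Q(1,-1)=2$, convexity and the first case yield
\[
(1+d/20)E_n\le(1-\mu)Q(w_{n-1},z_{n-1})+\mu K(p)w_{n-1}^2,\qquad K(p)=\frac{32(1+d/20)}{15(2+p)^2}.
\]
The right side is at most $Q(w_{n-1},z_{n-1})+\mu(K(p)-0.278)w_{n-1}^2$. The function $K$ decreases, with $K(\rho)<0.407$ and $K(1)<0.246$. For $p\ge1$ the last term is therefore nonpositive. For $p\le1$ we have $\mu\le\min\{1,\frac38(q-\rho)\}$ and $K(p)-0.278<\frac2{15}$, so that term is at most $\omega(q)w_{n-1}^2$.
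\end{proof}

Since $0.278w_n^2\le E_n\le C(|w_n|+|w_{n-1}|)^2$, Lemma \ref{lem:decay} follows for $k=3$.

\subsection{The BDF4, BDF5 and BDF6 methods}

Let $S$ be the $m\times m$ matrix with ones on and above the diagonal and zeros below. Define $\chi^n$ by $S\chi^n=(D_1v^n,\dots,D_mv^n)^T$. If $D_kv^n=0$, then $\chi_j^n=-\phi_{j+1}^n$ for $1\le j\le m$, and summing \eqref{back} gives
\begin{equation}\label{M}
S\chi^{n-1}=M_n\chi^n,\qquad
(M_n)_{ji}=\begin{cases}1+\pi_i,&i<j,\\ 1+\pi_j\psi_{j+1},&i=j,\\ 1,&i>j.\end{cases}
\end{equation}
Let $M$ be the value of $M_n$ on the geometric grid with ratio $\bar R$.

In the spirit of the multiplier technique of Nevanlinna and Odeh \cite{NO}, we test \eqref{M} with $L\chi^n$, where
\begin{equation}\label{L}
(L\chi)_j=A_j\chi_j+B_j\chi_{j+1}\quad(j<m),\qquad (L\chi)_m=A_m\chi_m+B_m\chi_{m-1}.
\end{equation}
Let $\mathbf e_j$ be the unit vectors, $\mathbf e_0=0$ and $B_0=0$. Let $\delta_{ij}$ be the Kronecker symbol. We associate with $L$ the quantities
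\begin{gather*}
G=L^TM+M^TL,\qquad H(\theta)=G-\sigma e^{\ii\theta}L^TS-\sigma e^{-\ii\theta}S^TL,\\
\nu_i=\frac{\sum_{l>i}(SL)_{il}^2}{4[i](SL)_{ii}},\qquad
g_j=A_j-\frac{|B_{j-1}|+|B_j|}2-\delta_{j,m-1}|B_m|-\sum_{2\le i<j}\nu_i,\\
\Omega=\max_{0\le j\le m}2(\mathbf e_{m-1}-\mathbf e_j)^TML^{-1}(\mathbf e_{m-1}-\mathbf e_j),\\
c_1=\min_j\frac{2g_j}{\sum_l|G_{jl}|},\qquad
c_2=\frac{B_m^2}{2A_m}\cdot\frac{8\,\Omega}{27(1+[m-1])\pi_{m-1}^\circ}.
\end{gather*}
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:mult}
In each of the six cases there is an invertible real matrix $L$ of the form \eqref{L} such that $A_j>0$, $(SL)_{jj}>0$, $H(\theta)\ge0$ for all $\theta$, and $c_1>c_2\ge0$. Moreover,
\begin{equation}\label{rho}
[m]\ge2\qquad\text{and}\qquad\sum_{l=2}^{m-1}\frac1{[l]}\le\frac{\rho^{m-1}}{1-\rho^{m-1}}.
\end{equation}
\end{lemma}

We first compare $M_n$ with $M$. For a function $h$ of the ratios, let $\Delta h$ be $h$ minus its value on the geometric grid. Put
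\begin{gather*}
\beta_j=\Delta(\pi_{j+1}\psi_{j+1})\quad(1\le j<m),\qquad
\beta_m=\beta_{m-1}+\rho\,\Delta\big(\pi_m(\psi_m-\psi_{m-1})\big),\\
\beta_*=\pi_m(\psi_m-\psi_{m-1})\,d_{n-m+1}.
\end{gather*}
Then $\Delta(\pi_j\psi_{j+1})=\beta_j+\Delta\pi_j$ for $j<m$, and $\Delta(\pi_m\psi_{m+1})=\beta_m+\beta_*$.

\begin{lemma}\label{lem:cone}
One has $d_n=\beta_1\le\beta_2\le\dots\le\beta_m\le2\beta_{m-1}$, and $0\le[i]\Delta\pi_i\le\beta_{i-1}$ for $2\le i\le m$.
\end{lemma}

\begin{proof}
The quantities $\pi_i$, $\psi_i$ and $\psi_i-\psi_{i-1}$ are nondecreasing in every $p_l$. This gives the bounds on $\Delta\pi_i$. It also gives $0\le\Delta(\pi_m(\psi_m-\psi_{m-1}))\le\beta_{m-1}$, and hence the bounds on $\beta_m$.

For $2\le j<m$ we have $\beta_j-\beta_{j-1}=-\Delta(\pi_j(1-P))$, where $P=p_n\cdots p_{n-j+1}\ge\rho^j$. This is positive if $P\ge1$. In the region $P<1$, let $p$ be any factor of $P$. Since $p\,\partial_p\psi_l\le\psi_l-1$, inequality \eqref{rho} gives
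\[
p\,\partial_p\log\big(\pi_j(1-P)\big)\le\sum_{l=2}^j\frac1{\psi_l}-\frac P{1-P}\le0 .
\]
Thus $\pi_j(1-P)$ does not exceed its geometric value.
\end{proof}

The matrix Fej\'er--Riesz theorem \cite{Ro} says that a positive semidefinite matrix trigonometric polynomial of degree one has the form $(U-e^{\ii\theta}V)^*(U-e^{\ii\theta}V)$. Applied to $H$, it gives
\begin{equation}\label{FR}
G=U^*U+V^*V,\qquad \sigma L^TS=U^*V .
\end{equation}
In particular $V$ is invertible. We use the energy $E_n=|V\chi^n|^2$.

\begin{lemma}\label{lem:energy}
If $D_kv^n=0$, then
\[
(1+c_1d_n)E_n\le\sigma^{-2}(1+c_2d_{n-m+1})E_{n-1}\qquad\text{and}\qquad(1+c_1d_n)E_n\le CE_{n-1}.
\]
\end{lemma}

\begin{proof}
Write $\chi=\chi^n$. By \eqref{M} and \eqref{FR}, $2(L\chi)^TM_n\chi\le|U\chi|^2+\sigma^{-2}E_{n-1}$. This means
\begin{equation}\label{EW}
E_n+2W\le\sigma^{-2}E_{n-1},
\end{equation}
where
\[
W=(L\chi)^T(M_n-M)\chi=\sum_{j=1}^m\beta_j\chi_j(L\chi)_j+\sum_{i=2}^{m-1}\Delta\pi_i\,\chi_i(SL\chi)_i+\beta_*\chi_m(L\chi)_m .
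\]
In the first sum we use $2|\chi_i\chi_j|\le\chi_i^2+\chi_j^2$. In the second sum, $(SL\chi)_i$ involves only $\chi_i,\dots,\chi_m$, so completing the square gives $\chi_i(SL\chi)_i\ge-[i]\nu_i\sum_{l>i}\chi_l^2$. We complete the square in the last term as well. With Lemma \ref{lem:cone} we obtain
\begin{equation}\label{W}
2W\ge2\sum_jg_j\beta_j\chi_j^2-\frac{B_m^2}{2A_m}\beta_*\chi_{m-1}^2\ge c_1d_nE_n-\frac{B_m^2}{2A_m}\beta_*\chi_{m-1}^2 .
\end{equation}
The second step uses $E_n\le\chi^TG\chi\le\sum_{j,l}|G_{jl}|\chi_j^2$.

It remains to bound $\chi_{m-1}$. Put $h_j=\sum_{i\le j}1/\psi_i$. Solving \eqref{back} together with $\sum_{j\le k}\phi_j^n=0$ gives
\[
\pi_m\psi_m\chi_{m-1}=\sum_{j<m}\gamma_j\phi_j^{n-1}-\gamma_m\phi_m^{n-1},\qquad
\gamma_j=\frac{h_j\pi_m}{h_k\pi_j}\quad(j<m),\qquad\gamma_m=\frac1{h_k\psi_k}.
\]
Here $0<\gamma_1\le\dots\le\gamma_{m-1}$. Also $\gamma_{m-1}+\gamma_m\le1-1/\psi_m=\pi_m/\pi_{m-1}$, because $\psi_k\ge\psi_m\ge2$. Summation by parts therefore yields
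\[
\big(\pi_{m-1}\psi_m\chi_{m-1}\big)^2\le\max_{0\le j\le m}|D_{m-1}v^{n-1}-D_jv^{n-1}|^2\le\sigma^{-2}\Omega E_{n-1}.
\]
For the last inequality, apply $|\xi^TL^TS\chi^{n-1}|^2\le\sigma^{-2}(\xi^TG\xi)E_{n-1}$ with $\xi=L^{-1}(\mathbf e_{m-1}-\mathbf e_j)$. Next, with $s=(1+\psi_{m-1})/(2\psi_m)\in(0,1)$,
\[
\frac{\pi_m(\psi_m-\psi_{m-1})}{\pi_{m-1}^2\psi_m^2}
=\frac{(1-1/\psi_m)(1-\psi_{m-1}/\psi_m)}{\pi_{m-1}\psi_m}
\le\frac{2s(1-s)^2}{(1+\psi_{m-1})\pi_{m-1}}\le\frac8{27(1+[m-1])\pi^\circ_{m-1}}.
\]
So the negative term in \eqref{W} is at most $\sigma^{-2}c_2d_{n-m+1}E_{n-1}$ in size, and \eqref{EW} proves the first claim.

By \eqref{back}, the differences of the numbers $\psi_j\phi_j^n$, $1\le j\le k$, are bounded by $C|\chi^{n-1}|$. Their average with weights $1/\psi_j$ is zero. Hence $|\chi^n|\le C|\chi^{n-1}|/(1+p_n)$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay} for $k\ge4$]
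Use the second inequality of Lemma \ref{lem:energy} for the first $m-1$ steps after level $j$, and the first inequality afterwards. Then
\[
E_n\le C\sigma^{2(j-n)}E_j\prod_{i=j+1}^n\frac{1+c_2d_i}{1+c_1d_i}.
\]
Since $c_2<c_1$, each factor is at most $(1-c\,\hat d_i)^2$. Finally $w_n^2\le CE_n$, and induction in \eqref{back} gives $|\chi^j|\le C\sum_{l=0}^{k-2}|w_{j-l}|$.
\end{proof}

\section{Stability analysis}

\begin{theorem}\label{thm:stab}
Let $3\le k\le6$ and $r_n\le R$ with $1\le R<R_k$. Put $K=C_k/(R_k-R)$, where $C_k$ is a suitable constant depending only on $k$. If $\tau\le1/(2KL_f)$, then the solution of \eqref{pert} satisfies
\[
|\tilde v^n|\le2\exp(2KL_ft_{n-1})\Big(|\tilde v^{k-1}|+K\tau\sum_{i=1}^{k-1}|\pt\tilde v^i|+Kt_n\max_{k\le i\le n}|\varepsilon^i|\Big)\quad\text{for }n\ge k.
\]
Thus BDF-$k$ is stable for every $R<R_k$. It is not stable for any $R\ge R_k$.
\end{theorem}

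\begin{proof}
We have $\hat d_i\ge(R_k-R)/12$. So Lemma \ref{lem:decay} gives
\[
\sum_{j=k}^n|\vartheta^{(k,n)}_{n-j}|\le K,\qquad\sum_{n\ge k}|\pt\mathring v^n|\le K\sum_{i=1}^{k-1}|\pt\tilde v^i|,
\]
where $\mathring v$ has the starting values of $\tilde v$. Let $y_n=\max_{k\le i\le n}|\tilde v^i|$. Multiply \eqref{doc} by $\tau_n$, insert \eqref{pert} and sum:
\[
y_n\le|\tilde v^{k-1}|+K\tau\sum_{i=1}^{k-1}|\pt\tilde v^i|+KL_f\sum_{j=k}^n\tau_jy_j+Kt_n\max_{k\le i\le n}|\varepsilon^i| .
\]
We absorb the term $j=n$ on the left and apply the discrete Gr\"onwall inequality.

For the converse, take $f=0$ and fix a small $\tau$. Let $\tau_n=\tau R_k^{\,n-J}$ for $n\le J$, and complete the grid with steps of size at most $\tau$ and ratios at most one. Let $\zeta$ be a zero of $F_k(R_k,\cdot)$ with $|\zeta|=1$. Choose $\tilde v^0=0$ and $\pt\tilde v^n=n\operatorname{Re}\zeta^{J-n}$ for $n\le J$, and $\varepsilon^n=0$ for $n>J$. For $k\le n\le J$,
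\[
\varepsilon^n=D_k\tilde v^n=-\operatorname{Re}\big(\zeta^{J-n+1}\partial_zF_k(R_k,\zeta)\big).
\]
All data in Definition \ref{def} are thus bounded independently of $J$, while $\tilde v^J-\tilde v^{J-1}=J\tau$ is unbounded.
\end{proof}

\begin{theorem}\label{thm:zero}
For $4\le k\le6$, BDF-$k$ is zero-stable for $R$ if and only if $R\le Z_k$.
\end{theorem}

\begin{proof}
Let $r_n\le Z_k$, $D_kv^n=0$ and $\max_{i<k}|v^i|\le1$. Put $u_n=v^n-v^{n-1}$ and $P_n=\prod_{i=k}^n(1-c\,\hat d_i)$. Since $\tau_n\le Z_k^{\,n-i}\tau_i$, Lemma \ref{lem:decay} with $\sigma=Z_k$ gives $|u_n|\le CP_n$.

The scheme reads $u_n=\sum_{l=1}^m\alpha_{l,n}u_{n-l}$. The coefficients are smooth functions of $p_n,\dots,p_{n-m+1}$, and they are bounded by the same lemma. They therefore differ from their geometric values $\alpha_l^\circ$ by at most $C\sum_{i=0}^{m-1}\hat d_{n-i}$. Telescoping shows that $\sum_n\hat d_nP_{n-1}\le1/c$, and hence
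\[
\sum_n\Big|u_n-\sum_l\alpha_l^\circ u_{n-l}\Big|\le C.
\]
The partial sums of $u_n-\sum_l\alpha_l^\circ u_{n-l}$ equal $(1-\sum_l\alpha_l^\circ)v^n$ up to bounded terms. Moreover $1-\sum_l\alpha_l^\circ=F_k(Z_k,Z_k)/F_k(Z_k,0)$, and $F_k(Z_k,Z_k)>0.8$. So $v^n$ is uniformly bounded.

For the converse, the zero that defines $Z_k$ is simple (see the Appendix) and continues to a smooth branch $\zeta(R)$. Lemma \ref{lem:decay}, applied to geometric grids, gives $|\zeta(R)|\ge Z_k$ for $R\le Z_k$, with equality at $R=Z_k$. Hence $|\zeta(R)|/R$ has a negative derivative at $Z_k$. For $R$ slightly larger than $Z_k$, the solution $u_n=\operatorname{Re}(R/\zeta(R))^n$ on the geometric grid is unbounded.
\end{proof}

\section{Convergence of BDF3 on arbitrary grids}

Theorem \ref{thm:stab} allows arbitrary bounded defects. The truncation error of a smooth problem is much more special, and for it the ratio limit disappears. In this section $f$ and its derivatives up to order three are bounded. We take $v^0=v(0)$ and assume
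\begin{equation}\label{start}
|v^j-y_j(t_j)|\le C_0\tau_j^3\quad\text{for }j=1,2,
\end{equation}
where $y_j$ is the exact solution through $(t_{j-1},v^{j-1})$. Any one-step method of order two has this property.

\subsection{A contraction for second derivatives}

Suppose that sequences $e^n$, $g^n$ and $\varepsilon^n$ satisfy $D_3e^n=g^n+\varepsilon^n$ for $n\ge3$. For $n\ge2$ define
\[
s_n=e[t_n,t_{n-1},t_{n-2}],\qquad\mu_n=\frac{g^n-\pt e^n}{\tau_n},\qquad a_n=\frac{(2+p_n)\mu_n-s_n}{1+p_n},\qquad X_n=\binom{s_n}{a_n}.
\]
Thus $\mu_n$ is a convex combination of $s_n$ and $a_n$. The number $2a_n$ is the second derivative at $t_n$ of the cubic that interpolates $e^{n-2},e^{n-1},e^n$ and has slope $g^n$ at $t_n$. Let $\mathbf1=(1,1)^T$.

\begin{lemma}\label{lem:contr}
On any grid and for $n\ge3$,
\begin{equation}\label{X}
X_n=\mathcal A_nX_{n-1}+b_n\Big(\pt g^n+\frac{\varepsilon^n}{\tau_n}\Big)-\frac{2+p_n}{1+p_n}\,\frac{\varepsilon^n}{\tau_n}\binom01 ,
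\end{equation}
where $\|b_n\|_\infty\le1$, $\mathcal A_n\mathbf1+2b_n=\mathbf1$ and
\[
\|\mathcal A_n\|_\infty\le1-\kappa_n,\qquad\kappa_n=\frac{\psi_3-1}{4\psi_2\psi_3}\ge\frac{r_n}{4(1+r_n)^2}.
\]
\end{lemma}

\begin{proof}
Put $p=p_n$ and $q=p_{n-1}$. The definitions and Newton's form of $D_3$ give
\[
\psi_2s_n=\pt g^n-\mu_n+p\mu_{n-1},\qquad\mu_n+\frac{\varepsilon^n}{\tau_n}=s_n+\frac{\psi_2}{\psi_3}(s_n-s_{n-1}).
\]
Let $\alpha=(1+q)/(2+q)$ and $\Xi=\psi_2+\psi_3+\psi_2\psi_3$. Solving the two equations gives \eqref{X} with
\begin{equation}\label{A}
\mathcal A_n=\frac1\Xi\begin{pmatrix}\psi_2+(1-\alpha)p\psi_3&\alpha p\psi_3\\-3-3\alpha p&3\alpha p+p^2(1+q)\end{pmatrix},\qquad
b_n=\frac1\Xi\binom{\psi_3}{1+\psi_2+\psi_3}.
\end{equation}
The statements about $b_n$ follow by inspection. The absolute row sums of $\mathcal A_n$ are
\[
1-\frac{2\psi_3}\Xi\qquad\text{and}\qquad1-\frac{2p(1+q+q^2)}{(2+q)\,\Xi}.
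\]
Now use $\Xi\le3\psi_2\psi_3$, $8(1+q+q^2)\ge3(1+q)(2+q)$ and $p(1+q)=\psi_3-1$. The lower bound for $\kappa_n$ follows from $\psi_3\ge\psi_2$.
\end{proof}

\begin{lemma}\label{lem:Pi}
If all $r_i\le R$ with $R\ge1$, then for $2\le j\le n$,
\[
\Pi_{n,j}:=\prod_{i=j+1}^n(1-\kappa_i)\le C\exp\Big(-\frac{c\,(t_n-t_j)}{\tau\sqrt R}\Big),
\]
with absolute constants $C$ and $c$.
\end{lemma}

\begin{proof}
Let $\varrho=2\sqrt R$, and call $i$ \emph{steep} if $r_i>\varrho$. If $i$ is not steep, then $\kappa_i\ge\tau_i/(12\varrho\tau)$, because $r_i/(1+r_i)\ge\tau_i/(2\tau)$. A run of consecutive steep steps has total length at most $2\tau$.

Suppose that $i$ is steep and $i-1$ is not. If $r_{i-1}\ge1/\varrho$, then $\kappa_{i-1}\ge\varrho/(4(1+\varrho)^2)\ge1/(9\varrho)$. Otherwise $p_ip_{i-1}\ge1/\varrho$. At level $i$ we then have $\psi_3\ge1+1/\varrho$ and $\psi_2\le3/2$, so $\kappa_i\ge1/(9\varrho)$.

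The pairs $\{i-1,i\}$ of different runs are disjoint, and only the first run in $(j,n]$ can lack its pair. Therefore $t_n-t_j\le2\tau+30\varrho\tau\sum_{i=j+1}^n\kappa_i$, which proves the lemma.
\end{proof}

\subsection{The sharp error estimate}

\begin{theorem}\label{thm:conv}
There are $C$ and $\tau_0$, depending only on $f$, $T$ and $C_0$, such that for every $R\ge1$ and every grid with $\tau\le\tau_0$ and $r_n\le R$, the BDF3 solution satisfies
\[
\max_n|v(t_n)-v^n|\le C\min\{\tau^2,\sqrt R\,\tau^3\}.
\]
Conversely, take $v=t^4$, $f=4t^3$ and exact starting values. For every $R\ge1$ and all small $\tau$, some such grid has error at least $c\min\{\tau^2,\sqrt R\,\tau^3\}$, with $c>0$ depending only on $T$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Put $e^n=v(t_n)-v^n$, $\Phi(t,y)=f(t,v(t))-f(t,v(t)-y)$ and $g^n=\Phi(t_n,e^n)$. Then $D_3e^n=g^n+\varepsilon^n$, where the truncation error satisfies $|\varepsilon^n|/\tau_n\le C\tau(\tau_n+\tau_{n-1})$. Define
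\[
\Psi=\tfrac12(\Phi_t+\Phi_y\Phi),\qquad\xi_n=\Psi(t_n,e^n),\qquad V_n=\|X_n-\xi_n\mathbf1\|_\infty .
\]
Since $\Phi(t,0)=0$, the functions $\Phi$, $\Phi_t$, $\Psi$ and $\Psi_t$ are $O(|y|)$, while $\Phi_y$ and $\Psi_y$ are bounded. Hence $|\mu_n|\le V_n+C|e^n|$ and
\begin{equation}\label{de}
|\pt e^n|\le C|e^n|+\tau_nV_n .
\end{equation}
Along the segment from $(t_{n-1},e^{n-1})$ to $(t_n,e^n)$, both $\Phi$ and $\Psi$ vary by at most $C\tau_n(|e^n|+V_n)$. The quotient $\pt g^n$ is the average of $2\Psi+\Phi_y(\pt e^n-\Phi)$ over this segment, and $\pt e^n=g^n-\tau_n\mu_n$. Consequently,
\[
|\xi_n-\xi_{n-1}|+|\pt g^n-2\xi_{n-1}|\le C\tau_n(|e^n|+V_n).
\]
Subtract $\xi_{n-1}\mathbf1=\xi_{n-1}(\mathcal A_n\mathbf1+2b_n)$ from \eqref{X}. This gives
\begin{equation}\label{V}
V_n\le(1-\kappa_n)V_{n-1}+C\tau_n(|e^n|+V_n)+C\tau(\tau_n+\tau_{n-1}).
\end{equation}

For $j=1,2$, Taylor's formula for $v-y_j$ and \eqref{start} give $\pt e^j=g^j+O(\tau_j^2+\tau_j|e^{j-1}|)$ and $|e^j|\le C(\tau_1+\tau_2)^3$. Thus $\mu_2$, $s_2$ and $V_2$ are $O(\tau)$. For small $\tau_0$, iterating \eqref{V} yields
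\[
V_n\le C\sum_{j=3}^n\tau_j|e^j|+C\tau\Lambda_n,\qquad\Lambda_n=\Pi_{n,2}+\sum_{j=3}^n(\tau_j+\tau_{j-1})\Pi_{n,j}.
\]
Insert this into \eqref{de}, sum, and apply Gr\"onwall's inequality:
\begin{equation}\label{err}
\max_n|e^n|\le C\tau^3+C\tau^2\sum_{n=3}^N\tau_n\Lambda_n .
\end{equation}
By Lemma \ref{lem:Pi} and comparison with integrals, the last sum is at most $C\min\{1,\tau\sqrt R\}$.

\emph{Lower bound.} Now $g^n=0$, $X_2=0$ and $\varepsilon^n=-\prod_{i=1}^3(t_n-t_{n-i})$. For $R$ in any bounded range, use the uniform grid. There $\pt e^n$ tends geometrically to $-6\tau^3$ by Lemma \ref{lem:decay}, so the error is of order $\tau^3$.

For large $R$, put $\epsilon=\sqrt{2/R}$ and $h=\tau/2$. Repeat the six steps
\[
h\epsilon,\quad h\epsilon^2,\quad h,\quad h\epsilon,\quad h\epsilon^2,\quad2h,
\]
shortening the last step of the grid if necessary. The largest ratio is $R$. Measure $X_n$ in units of $h^2$ and $e^n$ in units of $h^4$. The coefficients in \eqref{X} are then bounded rational functions of $\epsilon$, and we compute their limits at $\epsilon=0$ from \eqref{A}.

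A long step $\ell h$, with $\ell\in\{1,2\}$, maps $(s,a)$ to $(s-\ell^2)(\frac13,-1)$. It changes $e$ by $-\tau_n^2\mu_n$, which is $\ell^2(s-\ell^2)/3$ in our units. The next short step adds $\ell^2$ to $a$, and the second short step replaces $s$ by $a$. The three steps together give $(2\ell^2-s)\mathbf1$. A full period thus maps $(s,a)$ to $(s+6)\mathbf1$ and changes $e$ by $-(s+3)$.

For small $\epsilon>0$, the vectors $Y_i=X_{2+6i}$ therefore satisfy
\[
Y_{i+1}=\mathcal MY_i+6\cdot\mathbf1+O(\epsilon),\qquad\mathcal M=\begin{pmatrix}1&0\\1&0\end{pmatrix}+O(\epsilon),
\]
where the $O(\epsilon)$ terms do not depend on $i$. The eigenvalues of $\mathcal M$ are real, $\lambda_1=1+O(\epsilon)$ and $\lambda_2=O(\epsilon)$. Diagonalizing $\mathcal M$, we find
\[
e^{2+6i}-e^{8+6i}=3+O(\epsilon)+(6+O(\epsilon))\sum_{j<i}\lambda_1^j\ge c\min\{i+1,1/\epsilon\}.
\]
There are about $T/(3h)$ periods. Summing over them gives an error of at least $c\,h^2\min\{1,h/\epsilon\}$ in the original units.
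\end{proof}

\begin{remark}
Estimate \eqref{err} accounts for the experiments in \cite{LL}, where the steps are normalized independent uniform random numbers. The ratios $r_{2i}$ are then independent and identically distributed. By Lemma \ref{lem:contr}, the expectation of $\Pi_{n,j}$ decays geometrically in $n-j$. Also $\tau\le4T/N$ with probability tending to one. Hence the error is $O(N^{-3})$ in probability.
\end{remark}

\begin{remark}
Theorem \ref{thm:conv} has no analogue for $k\ge4$. For $f=0$, the derivatives $U_n$ of the interpolation polynomials satisfy
\[
U_n=U_{n-1}-U_{n-1}(t_n)\frac{\omega_n'}{\omega_n'(t_n)},\qquad\omega_n=\prod_{i=1}^k(t-t_{n-i}).
\]
Repeat the steps $h\epsilon_1,\dots,h\epsilon_{k-1},h$ with $\epsilon_j=\epsilon^{k^j}$, and let $\epsilon\to0$. The short steps then leave $U$ unchanged in the limit. After scaling, the period map tends to $U(t)\mapsto U(1+t)-U(1)(1+t)^{k-1}$ on the polynomials of degree at most $k-1$ with $U(0)=0$. This space has dimension $k-1$, and the trace of the map is $k-2^{k-1}$. So for $k\ge4$ and a small fixed $\epsilon$, some starting errors grow exponentially in $1/h$. The limit is the spline collocation method of Loscalzo and Talbot \cite{LT}, which is weakly stable for cubics and divergent for higher degrees.
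\end{remark}

\section{Concluding remarks}

For $3\le k\le6$, the step-ratio limit of BDF-$k$ is the one at which the geometric grid becomes unstable. The proofs let each ratio pay at one time level for the growth it may cause at a later level. A joint spectral radius that treats the companion matrices as independent cannot use this compensation.

For smooth problems, BDF3 is third-order accurate under any fixed ratio bound, and second-order accurate in the worst case without one. All constants here depend on the Lipschitz constant of $f$. The sharp limits for stiff and parabolic problems are not determined by these arguments.

\appendix
\section{Multipliers for the BDF4, BDF5 and BDF6 methods}

We prove Lemma \ref{lem:mult}. The matrix $H(\theta)$ is singular at one pair of angles, and we treat this degeneracy exactly. Only strict inequalities are evaluated numerically.

\paragraph{The critical ratios.}
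Consider the equation $F_k(R,\sigma e^{\ii\theta})=0$ for the real unknowns $(R,\theta)$, with $\sigma=1$ or $\sigma=R$. At the points in Table \ref{t1}, the residual is below $2\cdot10^{-5}$ and the inverse Jacobian has norm below $1/3$. The second derivatives are below $10^3$ nearby. By the Newton--Kantorovich theorem there is a unique solution $(\bar R,\theta_0)$ within $10^{-5}$, and its Jacobian is nonsingular. In particular $\zeta=\sigma e^{\ii\theta_0}$ is a simple zero. This defines $R_k$ and $Z_k$.

For $R_4,R_5,R_6$, the second inequality in \eqref{rho} reads $0.61<0.72$, $0.94<1.37$ and $1.14<3.60$. It holds a fortiori for $Z_k<R_k$. In all cases $[m]>2.06$.

\paragraph{The multiplier.}
Put $\varphi_j=[j]^{-1}\prod_{i=0}^{j-2}(1-\bar R^i\zeta)$ and $\eta_k=0$. For $1\le j\le m$ define
\[
x_j=-\varphi_{j+1},\qquad\eta_j=\frac{\varphi_1+\dots+\varphi_j}{\pi_j^\circ[j+1]\varphi_{j+1}},\qquad
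\overline{y_j}=\frac{k(\eta_j-\eta_{j+1})}{\zeta\sum_{i=1}^m\eta_i\varphi_i}.
\]
Substitution, using $\sum_{j\le k}\varphi_j=0$, shows that
\begin{equation}\label{xy}
(M-\zeta S)x=0,\qquad y^*(M-\zeta S)=0,\qquad\zeta y^*Sx=k .
\end{equation}
Let $L$ be the real matrix of the form \eqref{L} with $Lx=y$. Each row is one complex equation for two real unknowns. Table \ref{t1} lists the solutions. It shows that $L$ is invertible, $A_j>0$ and $(SL)_{jj}>0$.

\begin{table}[ht]
\centering\small
\caption{Critical ratios and multipliers (rounded).}\label{t1}
\begin{tabular}{lllll}
\toprule
&$\bar R$&$\cos\theta_0$&$A_1,\dots,A_m$&$-B_1,\dots,-B_m$\\
\midrule
$R_4$&1.543927&0.470738&3.242, 3.598, 1.564&1.849, 0.185, 0.797\\
$R_5$&1.200144&0.275366&2.793, 3.083, 2.393, 1.417&1.940, 0.927, 0.098, 0.267\\
$R_6$&1.063203&0.155032&2.771, 2.933, 2.522, 1.923, 1.303&1.952, 1.246, 0.504, 0.115, 0.012\\
$Z_4$&1.280737&0.462363&2.125, 2.179, 1.252&1.099, 0.194, 0.265\\
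$Z_5$&1.127091&0.278900&2.354, 2.479, 1.973, 1.270&1.505, 0.719, 0.120, 0.110\\
$Z_6$&1.044300&0.158337&2.618, 2.724, 2.347, 1.826, 1.249&1.784, 1.125, 0.469, 0.131, $-0.034$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Positivity of $H$.}
By \eqref{xy}, $H(\theta_0)x=0$ and $x^*H'(\theta_0)x=-2\operatorname{Re}(\ii\zeta y^*Sx)=0$. In a basis that begins with $x$, the first row and column of $H(\theta)$ are therefore $O(\theta-\theta_0)$, and their common entry is $O((\theta-\theta_0)^2)$. So $\det H$ vanishes at least to second order at $\theta_0$. It is an even trigonometric polynomial of degree $m$. With $u=2-2\cos\theta$ and $u_0=2-2\cos\theta_0$, we thus have the exact factorization
\[
\det H(\theta)=\sigma^m\det L\cdot(u-u_0)^2\,q(u),
\]
where $q$ is monic of degree $m-2$.

Table \ref{t2} lists $q$, together with the smallest pivots in Gaussian elimination, without row exchanges, of $H(0)$ and $H(\pi)$. All coefficients of $q$ are positive, so $H(\theta)$ is nonsingular on $[0,\pi]\setminus\{\theta_0\}$. The pivots show that $H(0)$ and $H(\pi)$ are positive definite. By continuity $H\ge0$ on $[0,\pi]$, and $H(-\theta)=H(\theta)^T$ covers the remaining angles. The last two columns of the table show that $c_1>c_2$. This proves Lemma \ref{lem:mult}.\qed

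\begin{table}[ht]
\centering\small
\caption{The quantities in Lemma \ref{lem:mult} (rounded).}\label{t2}
\begin{tabular}{lllllll}
\toprule
&$q(u)$&pivots&$g_1,\dots,g_m$&$\Omega$&$c_1$&$c_2$\\
\midrule
$R_4$&$u+0.725$&0.45, 3.26&2.32, 1.78, 0.97&1.98&0.153&0.114\\
$R_5$&$u^2+1.88u+2.20$&0.81, 3.37&1.82, 1.65, 1.47, 1.01&2.44&0.122&0.019\\
$R_6$&$u^3+2.87u^2+6.10u+10.29$&1.44, 3.56&1.79, 1.33, 1.43, 1.26, 0.85&2.63&0.093&$<0.001$\\
$Z_4$&$u+0.796$&0.61, 3.69&1.58, 1.27, 0.94&3.08&0.166&0.021\\
$Z_5$&$u^2+1.82u+2.32$&0.99, 3.58&1.60, 1.37, 1.30, 0.95&2.93&0.124&0.004\\
$Z_6$&$u^3+2.84u^2+6.04u+10.39$&1.55, 3.62&1.73, 1.27, 1.33, 1.16, 0.78&2.78&0.089&$<0.001$\\
\bottomrule
\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{BH} J.~C. Butcher and A.~D. Heard, Stability of numerical methods for ordinary differential equations, \emph{Numer. Algorithms} 31 (2002), 59--73.
\bibitem{CGG} M. Calvo, T. Grande and R.~D. Grigorieff, On the zero stability of the variable order variable stepsize BDF-formulas, \emph{Numer. Math.} 57 (1990), 39--50.
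\bibitem{CGP} A. Cicone, N. Guglielmi and V. Protasov, Linear dynamical systems on graphs, arXiv:1607.00415.
\bibitem{Gr} R.~D. Grigorieff, Stability of multistep-methods on variable grids, \emph{Numer. Math.} 42 (1983), 359--377.
\bibitem{GZ} N. Guglielmi and M. Zennaro, On the zero-stability of variable stepsize multistep methods: the spectral radius approach, \emph{Numer. Math.} 88 (2001), 445--458.
\bibitem{LL} Z. Li and H.-L. Liao, Stability of variable-step BDF2 and BDF3 methods, arXiv:2201.00527.
\bibitem{LZ} H.-L. Liao and Z. Zhang, Analysis of adaptive BDF2 scheme for diffusion equations, \emph{Math. Comp.} 90 (2021), 1207--1226.
\bibitem{LT} F.~R. Loscalzo and T.~D. Talbot, Spline function approximations for solutions of ordinary differential equations, \emph{SIAM J. Numer. Anal.} 4 (1967), 433--445.
\bibitem{NO} O. Nevanlinna and F. Odeh, Multiplier techniques for linear multistep methods, \emph{Numer. Funct. Anal. Optim.} 3 (1981), 377--423.
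\bibitem{Ro} M. Rosenblum, Vectorial Toeplitz operators and the Fej\'er--Riesz theorem, \emph{J. Math. Anal. Appl.} 23 (1968), 139--147.
\bibitem{SFF} G. S\"oderlind, I. Fekete and I. Farag\'o, On the zero-stability of multistep methods on smooth nonuniform grids, arXiv:1804.04553.
\end{thebibliography}

\end{document}
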